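# Flag ind-varieties determine their groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fresse and Penkov classified the flag ind-varieties of $SL(\infty)$, $SO(\infty)$ and $Sp(\infty)$ up to isomorphism. We solve the isomorphism problem for quotients $G/P$ by strong parabolic subgroups of all locally semisimple ind-groups with simple Lie algebra. The ind-variety $G/P$ determines the pair $(\mathfrak g,\mathfrak p)$, apart from the two exceptions already present in the classical case. For Borel subgroups there are no exceptions, and simplicity is not needed. We also describe the automorphism groups, classify a continuous family of ind-grassmannians, and show that the theorem fails for parabolic subgroups that are not strong.

## 1. Introduction

We work over $\mathbb C$. Let $\mathfrak g=\bigcup_n\mathfrak g_n$ be an increasing union of finite-dimensional semisimple Lie algebras. The inclusions are arbitrary. A proper subalgebra $\mathfrak p\subset\mathfrak g$ is *parabolic* if, for a suitable such exhaustion, each $\mathfrak p_n=\mathfrak p\cap\mathfrak g_n$ is parabolic in $\mathfrak g_n$. Taking $G_n$ simply connected, we obtain the *flag ind-variety*
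$$\mathbf X=G/P=\varinjlim X_n,\qquad X_n=G_n/P_n .$$
We write $\mathfrak p_x\subset\mathfrak g$ for the stabilizer of $x\in\mathbf X$.

Following [FP1], we call $\mathfrak p$ *strong* if the nilradicals $\mathfrak u_n$ of the $\mathfrak p_n$ satisfy $\mathfrak u_n\subset\mathfrak u_{n+1}$. The following are strong:

- every Borel subalgebra (that is, every $\mathfrak p$ with all $\mathfrak p_n$ Borel), since then $\mathfrak u_n=[\mathfrak p_n,\mathfrak p_n]$;
- the stabilizers defining the ind-varieties of generalized flags of [DP], isotropic or not;
- the sum $\mathfrak p(\zeta)$ of the nonnegative eigenspaces of $\operatorname{ad}\zeta$, where $\zeta\in\mathfrak g$ is nonzero and semisimple with rational eigenvalues.

If $\mathfrak p$ is strong, we may replace $\mathfrak g_n$ by the ideal generated by $\mathfrak u_n$. This does not change $\mathbf X$, and it does not change $\mathfrak g$ if $\mathfrak g$ is simple. The same replacement reduces locally reductive groups to our setting. We therefore define a **flag pair** to be a pair $(\mathfrak g,\mathfrak p)$ with an exhaustion for which $\mathfrak p$ is strong and no $\mathfrak p_n$ contains a nonzero ideal of $\mathfrak g_n$. Isomorphisms of pairs need not respect the exhaustions. They induce isomorphisms of flag ind-varieties.

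### Previous results

By the theorem of Onishchik and Demazure [On, De], $H^0(X_n,T_{X_n})=\mathfrak g_n$ unless $(\mathfrak g_n,\mathfrak p_n)$ has one of these *exceptional* simple factors:

- (B) $\mathfrak{so}_{2k+1}$, $k\ge3$, with the stabilizer of a maximal isotropic subspace;
- (C) $\mathfrak{sp}_{2k}$, $k\ge2$, with the stabilizer of a line;
- (G) $G_2$ acting on the five-dimensional quadric.

We call a flag pair *non-exceptional* if its exhaustion can be chosen without such factors.

In infinite dimension, Penkov and Tikhomirov [PT] classified linear ind-grassmannians. Fresse and Penkov [FP2] solved the isomorphism problem for all ind-varieties of generalized flags of the three groups $SL(\infty)$, $SO(\infty)$, $Sp(\infty)$. Ignatev and Penkov [IP] computed the automorphism groups of these ind-varieties. They are much larger than $G$, so the finite-dimensional method of recovering $G$ is unavailable.

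For other ind-groups there is a Bott–Borel–Weil theory [DPW], and there are explicit exhaustions of $G/P$ for groups such as $GL(2^\infty)$ [FP1]. To my knowledge, no isomorphism criterion was known for these groups, even for $SL(2^\infty)/B$. The method of [PT, FP2] rests on the classification of linear embeddings of classical flag varieties and does not apply to them.

### New results

**Theorem A.** *Let $(\mathfrak g,\mathfrak p)$ and $(\mathfrak h,\mathfrak q)$ be non-exceptional flag pairs with flag ind-varieties $\mathbf X$ and $\mathbf Y$. For every isomorphism $\varphi:\mathbf X\to\mathbf Y$ and every $n$, there is a Lie algebra isomorphism $\Theta:\mathfrak g\to\mathfrak h$ with*
$$\Theta(\mathfrak p_x)=\mathfrak q_{\varphi(x)}\quad\text{for all }x\in X_n .$$
*Hence $\mathbf X\cong\mathbf Y$ if and only if $(\mathfrak g,\mathfrak p)\cong(\mathfrak h,\mathfrak q)$.*

In particular, for arbitrary locally semisimple ind-groups and Borel subgroups, $G/B\cong G'/B'$ if and only if $(\mathfrak g,\mathfrak b)\cong(\mathfrak g',\mathfrak b')$.

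Let $\mathsf A$ and $\mathsf C$ be the pairs given by $\mathfrak{sl}_\infty$ and $\mathfrak{sp}_\infty$ with the stabilizer of a line. Let $\mathsf B$ and $\mathsf D$ be the limits, under the standard inclusions, of $\mathfrak{so}_{2k+1}$ and $\mathfrak{so}_{2k+2}$ with the stabilizer of a maximal isotropic subspace. Both $\mathsf A$ and $\mathsf C$ give $\mathbb P^\infty$. Both $\mathsf B$ and $\mathsf D$ give the spinor ind-variety [FP2, §4].

**Theorem B.** *Two flag pairs with infinite-dimensional simple Lie algebras have isomorphic flag ind-varieties if and only if they become isomorphic after replacing $\mathsf C$ by $\mathsf A$ and $\mathsf B$ by $\mathsf D$.*

For $\mathfrak{sl}_\infty$, $\mathfrak{so}_\infty$ and $\mathfrak{sp}_\infty$, this is the theorem of [FP2], with generalized flags replaced by their stabilizers. Theorem B also covers the continuum of diagonal Lie algebras [BZ] and all non-diagonal simple limits.

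Let $\operatorname{Aut}(\mathfrak g,\mathbf X)$ be the group of automorphisms of $\mathfrak g$ that permute the subalgebras $\mathfrak p_x$. It acts on $\mathbf X$. The action is faithful, because an element of $\mathfrak g$ is determined by its vector field.

**Theorem C.** *Let $(\mathfrak g,\mathfrak p)$ be a non-exceptional flag pair. Then $\operatorname{Aut}(\mathfrak g,\mathbf X)$ is dense in $\operatorname{Aut}\mathbf X$: on each $X_n$, every automorphism of $\mathbf X$ agrees with an element of $\operatorname{Aut}(\mathfrak g,\mathbf X)$. If $\mathfrak p=\mathfrak p(\zeta)$, then $\operatorname{Aut}\mathbf X=\operatorname{Aut}(\mathfrak g,\mathbf X)$.*

Equality fails in general, already for $\mathbb P^\infty$ [IP].

The core of the proof is Theorem 6, on interleaved chains of flag varieties. Its proof uses no case analysis. Section 7 gives an explicit classification with real moduli, and a counterexample for parabolic subalgebras that are not strong.

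Three ideas are borrowed. Projecting vector fields along a split tangent sequence comes from the study of splitting submanifolds [Ja, Di]. Formula (2) below is modelled on the pull-back of Courant algebroids (see [Br]). The last step of Theorem A is an intertwining argument in the style of Elliott [El].

## 2. Strong embeddings

In §§2–4, a flag variety is a finite-dimensional rational homogeneous projective variety, and inclusions are closed embeddings.

For a flag variety $X$, let $G(X)$ be the simply connected cover of the semisimple group $\operatorname{Aut}^0X$. We identify its Lie algebra $\mathfrak g(X)$ with the space of all vector fields on $X$. Let $\mathfrak p_x(X)$ be the subalgebra of fields vanishing at $x$, and let $\mathfrak u_x(X)$ be its nilradical. We use three standard facts.

- The spaces $\mathfrak p_x(X)$ and $\mathfrak u_x(X)$ are orthogonal complements for every nondegenerate invariant form on $\mathfrak g(X)$.
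- The algebra $\mathfrak p_x(X)$ contains no nonzero ideal of $\mathfrak g(X)$, and $\sum_x\mathfrak u_x(X)=\mathfrak g(X)$.
- There is a *grading element* $h\in\mathfrak p_x(X)$. Its nonnegative eigenspaces span $\mathfrak p_x(X)$ and its positive eigenspaces span $\mathfrak u_x(X)$. It generates $\mathfrak g(X)$ as an ideal.

A *lift* of an embedding $X\subset Y$ is a homomorphism $\rho:\mathfrak g(X)\to\mathfrak g(Y)$ such that $\rho(\xi)|_X=\xi$ for all $\xi$. It integrates to a homomorphism $G(X)\to G(Y)$, also written $\rho$, for which the embedding is equivariant. A lift is *strong* if $\rho(\mathfrak u_x(X))\subset\mathfrak u_x(Y)$ for one, and hence every, $x\in X$. Compositions of strong lifts are strong.

An embedding is *equivariant* if it has a lift, and *strong* if it has a strong lift. It is *split* if the bundle map $T_X\to T_Y|_X$ has a left inverse.

**Lemma 1.** *A strong embedding $X\subset Y$ is split.*

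*Proof.* Regard $\mathfrak g(X)$ as a subalgebra of $\mathfrak g(Y)$ through a strong lift. The Killing form of $\mathfrak g(Y)$ is nondegenerate on $\mathfrak g(X)$. Let $\pi:\mathfrak g(Y)\to\mathfrak g(X)$ be the orthogonal projection.

For $x\in X$, the space $\mathfrak p_x(Y)$ is orthogonal to $\mathfrak u_x(X)$, so $\pi(\mathfrak p_x(Y))\subset\mathfrak p_x(X)$. The induced maps $\mathfrak g(Y)/\mathfrak p_x(Y)\to\mathfrak g(X)/\mathfrak p_x(X)$ form the required left inverse. ∎

**Lemma 2.** *Let $X\subset Y\subset Z$. If $X\subset Z$ is equivariant and $Y\subset Z$ is split, then $X\subset Y$ is equivariant.*

*Proof.* Extend $\xi\in\mathfrak g(X)$ to a vector field on $Z$, restrict it to $Y$, and apply the left inverse $T_Z|_Y\to T_Y$. The result is a vector field on $Y$ equal to $\xi$ along $X$. Thus the Lie algebra of fields on $Y$ tangent to $X$ surjects onto $\mathfrak g(X)$. This surjection has a section by Levi's theorem. ∎

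**Lemma 3.** *Let $X\subset Y$, and let $\mathfrak z\subset\mathfrak g(Y)$ consist of the fields vanishing on $X$.*

*(a) Any two strong lifts are conjugate under an element of $\exp\mathfrak z$.*

*(b) Suppose there is a linear map $\sigma:\mathfrak g(X)\to\mathfrak g(Y)$ with $\sigma(\xi)|_X=\xi$ for all $\xi$, and $\sigma(\mathfrak u_x(X))\subset\mathfrak u_x(Y)$ for all $x\in X$. Then $X\subset Y$ is strong.*

*Proof.* Let $\mathfrak s\subset\mathfrak g(Y)$ be the algebra of fields tangent to $X$. Using the Killing form of $\mathfrak g(Y)$, put
$$\mathfrak a=\mathfrak s\cap\mathfrak z^\perp,\qquad \mathfrak n=\mathfrak z\cap\mathfrak z^\perp .$$
Both are ideals of $\mathfrak s$. The algebra $\mathfrak z$ is algebraic, so the radical $\mathfrak n$ of the trace form on it is the Lie algebra of its unipotent radical. In particular, $\mathfrak n$ consists of nilpotent elements.

Let $\Sigma$ be the affine space of maps $\sigma$ as in (b). It contains every strong lift, so we may assume it is nonempty. We have $\mathfrak u_x(Y)\subset\mathfrak z^\perp$ for $x\in X$, and the spaces $\mathfrak u_x(X)$ span $\mathfrak g(X)$. Hence every $\sigma\in\Sigma$ takes values in $\mathfrak a$. Restriction to $X$ therefore gives an exact sequence
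$$0\to\mathfrak n\to\mathfrak a\to\mathfrak g(X)\to0 .$$
Strong lifts are Levi sections of this sequence. Malcev's conjugacy theorem gives (a).

For (b), choose any Levi section $\rho$. It is a lift, and we show that it is strong. The group $G(X)$ acts on $\Sigma$ by $\sigma\mapsto\operatorname{Ad}\rho(g)\circ\sigma\circ\operatorname{Ad}g^{-1}$. Being reductive, it has a fixed point $\sigma$. Then $\nu=\sigma-\rho$ is a $\mathfrak g(X)$-module map from $\mathfrak g(X)$ to $\mathfrak n$.

Fix $x\in X$ and a grading element $h\in\mathfrak p_x(X)$. For $u\in\mathfrak u_x(X)$ we have, modulo $\mathfrak u_x(Y)$,
$$\rho([h,u])\equiv-\nu([h,u])=-[\nu(h),\rho(u)].$$
Let $W$ be the image of $\rho(\mathfrak u_x(X))$ in $\mathfrak p_x(Y)/\mathfrak u_x(Y)$. Since $[h,\mathfrak u_x(X)]=\mathfrak u_x(X)$, we get $W=[\nu(h),W]$. The element $\nu(h)\in\mathfrak n\subset\mathfrak p_x(Y)$ is nilpotent, so $W=0$. ∎

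## 3. A criterion for an intermediate embedding to be strong

Call a vector bundle on $Y=H/Q$, where $H=G(Y)$, *completely reducible* if it is isomorphic to a direct sum of bundles associated with irreducible $Q$-modules. The isomorphism is not required to be equivariant.

**Lemma 4.** *Completely reducible bundles are closed under duals, tensor products and direct summands. If the bundle associated with a $Q$-module $N$ is completely reducible, then*
$$N\cong\bigoplus_iA_i\otimes B_i$$
*as a $Q$-module, where the $A_i$ are $H$-modules and the $B_i$ are irreducible $Q$-modules.*

*Proof.* Let $\mathcal B$ be the bundle of an irreducible $Q$-module $B$. We first recall why $\operatorname{End}\mathcal B=\mathbb C$. Suppose an irreducible $H$-module $A$ occurs in $\operatorname{End}\mathcal B$. Then there is a nonzero $Q$-map $A\to\operatorname{End}B$. The nilradical and a grading element $h$ act trivially on $\operatorname{End}B$, so the lowest eigenvalue of $h$ on $A$ is zero. As $h$ has trace zero, it acts trivially on $A$, and $A$ is trivial. Schur's lemma now gives $\operatorname{End}\mathcal B=\mathbb C$.

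In particular $\mathcal B$ is indecomposable, and closure under summands follows from the Krull–Schmidt theorem [At]. Closure under duals and tensor products holds because the Levi quotient of $Q$ is reductive.

Now let the bundle $\mathcal N$ of $N$ be isomorphic to $\bigoplus\mathcal B_i^{m_i}$, with the $\mathcal B_i$ pairwise non-isomorphic. Let $R_i\subset\operatorname{Hom}(\mathcal B_i,\mathcal N)$ consist of the maps whose composition with every map $\mathcal N\to\mathcal B_i$ is zero. This is an $H$-submodule, and it equals $\bigoplus_{j\ne i}\operatorname{Hom}(\mathcal B_i,\mathcal B_j^{m_j})$. Choose an $H$-stable complement $A_i$.

The evaluation map $\bigoplus A_i\otimes\mathcal B_i\to\mathcal N$ is equivariant. Its diagonal blocks are invertible, and its other blocks lie in the radical of the endomorphism algebra. It is therefore an isomorphism. Taking fibres at the base point finishes the proof. ∎

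The *Levi bundles* of a flag variety $Z$ are the homogeneous bundles associated with the simple ideals of the reductive algebra $\mathfrak p_x(Z)/\mathfrak u_x(Z)$.

**Proposition 5.** *Let $X\subset Y\subset Z$. Suppose that $X\subset Z$ is strong, that $Y\subset Z$ is equivariant, and that every Levi bundle of $Z$ has completely reducible restriction to $Y$. Then $X\subset Y$ is strong.*

*Proof.* Use a lift to regard $\mathfrak h=\mathfrak g(Y)$ as a subalgebra of $\mathfrak k=\mathfrak g(Z)$. Fix $x\in X$. Write
$$\mathfrak r=\mathfrak p_x(Z),\qquad \mathfrak q=\mathfrak p_x(Y)=\mathfrak h\cap\mathfrak r,$$
with nilradicals $\mathfrak u_Z$ and $\mathfrak u_Y$. Let $Q\subset H=G(Y)$ be the stabilizer of $x$, and let $\kappa$ be the Killing form of $\mathfrak k$.

*Step 1: an invariant form on $\mathfrak h$.* Decompose $\mathfrak r/\mathfrak u_Z=\mathfrak c\oplus\bigoplus_j\mathfrak l_j$ into its centre and its simple ideals. The form $\kappa$ descends to this quotient. On $\mathfrak l_j$ it is $c_j$ times the Killing form of $\mathfrak l_j$, with $c_j>0$. Put
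$$\tilde{\mathfrak l}=\mathfrak c\oplus\bigoplus_j\mathfrak{gl}(\mathfrak l_j),\qquad \langle\ ,\ \rangle=\kappa|_{\mathfrak c}+\sum_jc_j\operatorname{tr}_{\mathfrak l_j},$$
where $\operatorname{tr}_{\mathfrak l_j}$ denotes the trace form. The natural homomorphism $\mathfrak r\to\tilde{\mathfrak l}$, $r\mapsto\bar r$, has kernel $\mathfrak u_Z$ and satisfies $\kappa(r,r')=\langle\bar r,\bar r'\rangle$.

By Lemma 4, each $\mathfrak l_j$ is a sum of $Q$-modules $A\otimes B$, with $A$ an $H$-module and $B$ irreducible. The action on the factors $A$ defines a $Q$-equivariant homomorphism $\tau:\mathfrak h\to\tilde{\mathfrak l}$ with zero $\mathfrak c$-component.

For $q\in\mathfrak q$ put $\mu(q)=\bar q-\tau(q)$. This element consists of the $\mathfrak c$-component of $\bar q$ and the action of $q$ on the factors $B$. Hence $\mu$ vanishes on $\mathfrak u_Y$, and $\mu(\mathfrak q)$ commutes with $\tau(\mathfrak h)$. Since $\mathfrak h=[\mathfrak h,\mathfrak h]$, we obtain
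$$\mu(\mathfrak u_Y)=0,\qquad\langle\mu(\mathfrak q),\tau(\mathfrak h)\rangle=0.\tag{1}$$

Define an invariant symmetric form on $\mathfrak h$ by
$$\beta(a,b)=\kappa(a,b)-\langle\tau a,\tau b\rangle .$$
By (1), $\beta(q,q)=\langle\mu q,\mu q\rangle$ for $q\in\mathfrak q$.

We claim that $\beta$ is nondegenerate. It suffices to show that it is nonzero on each simple ideal $\mathfrak h'$ of $\mathfrak h$. An ample line bundle on $Z$ corresponds to a character $\chi$ of $\mathfrak r$, which factors through $\mathfrak c$. The bundle is nontrivial on the factor of $Y$ belonging to $\mathfrak h'$. So $\chi(t)\ne0$ for some $t\in\mathfrak h'\cap\mathfrak q$ that is the derivative of a cocharacter of $Q$.

The $\mathfrak c$-component of $\mu(t)$ is then a nonzero rational cocharacter, and so has positive $\kappa$-norm. The other components of $\mu(t)$ are diagonalizable with integer eigenvalues. Thus $\beta(t,t)>0$, which proves the claim.

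*Step 2: a projection.* Define a $Q$-equivariant linear map $\Pi:\mathfrak r\to\mathfrak h$ by
$$\beta(\Pi r,b)=\kappa(r,b)-\langle\bar r,\tau b\rangle\qquad(b\in\mathfrak h).\tag{2}$$
If $r\in\mathfrak q$, the right side equals $\beta(r,b)$ by (1). So $\Pi$ is the identity on $\mathfrak q$.

If $b\in\mathfrak q$, the right side equals $\langle\bar r,\mu b\rangle$. This vanishes when $b\in\mathfrak u_Y$, and also when $r\in\mathfrak u_Z$. Since $\mathfrak q$ and $\mathfrak u_Y$ are orthogonal complements for $\beta$, it follows that
$$\Pi(\mathfrak r)\subset\mathfrak q,\qquad\Pi(\mathfrak u_Z)\subset\mathfrak u_Y .$$

Extend $\Pi$ to $\mathfrak h+\mathfrak r$ by the identity on $\mathfrak h$. The space $\mathfrak h+\mathfrak r$ consists of the fields on $Z$ whose value at $x$ lies in $T_xY$. The map $\Pi$ preserves this value.

*Step 3: globalization.* Let $\mathcal E\subset Y\times\mathfrak k$ be the $H$-homogeneous subbundle with fibre $\mathfrak h+\mathfrak p_y(Z)$ at $y$. The map $\Pi$ induces a bundle map $\mathcal E\to Y\times\mathfrak h$. At each $y$, this map preserves values at $y$ and sends $\mathfrak u_y(Z)$ into $\mathfrak u_y(Y)$.

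Let $\rho$ be a strong lift of $X\subset Z$. For $\xi\in\mathfrak g(X)$, the field $\rho(\xi)$ is a section of $\mathcal E|_X$. Its image is a regular map $X\to\mathfrak h$. Since $X$ is projective and connected, this map is a constant $\sigma(\xi)$. The linear map $\sigma$ satisfies the hypotheses of Lemma 3(b). ∎

## 4. Interleaved chains

**Theorem 6.** *Let $Z_1\subset Z_2\subset Z_3\subset\cdots$ be an infinite chain of flag varieties. If every $Z_i\subset Z_{i+2}$ is strong, then every $Z_i\subset Z_{i+1}$ is strong.*

*Proof.* *Step 1: equivariance.* By Lemma 1, $Z_{i+1}\subset Z_{i+3}$ is split. Restricting the left inverse shows that $Z_{i+1}\subset Z_{i+2}$ is split. By Lemma 2, every $Z_i\subset Z_{i+1}$ is equivariant. Choose a lift for each.

Fix $x\in Z_1$. Let $P_i\subset G(Z_i)$ be its stabilizer, and put $\mathfrak u_i=\mathfrak u_x(Z_i)$ and $T_i=T_xZ_i$. The chosen lifts define a group $P_\infty=\varinjlim P_i$ acting on $T=\bigcup T_i$.

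*Step 2: simple subquotients of $T$.* Let $N'\subset N\subset T$ be $P_\infty$-submodules such that $M=N/N'$ is simple. Then $M$ is the union of the finite-dimensional $P_i$-modules
$$M_i=(N\cap T_i)/(N'\cap T_i).$$
For $i<j$, the inclusion $T_i\subset T_j$ is $P_i$-equivariant with respect to *every* lift of $Z_i\subset Z_j$. The same is therefore true of $M_i\subset M_j$.

We claim that $\mathfrak u_iM_i=0$. Suppose that $um\ne0$ for some $u\in\mathfrak u_i$ and $m\in M_i$. By simplicity, $m=a(um)$ for some $a$ in the group algebra of some $P_j$. We may take $j>i$ with $j-i$ even. Then $Z_i\subset Z_j$ has a strong lift $\rho$, and $m=a\rho(u)m$. Since $\rho(u)\in\mathfrak u_j$, the operator $a\rho(u)$ vanishes on every composition factor of $M_j$. So it is nilpotent and cannot fix $m$. This proves the claim.

*Step 3: the associated bundles.* Let $\mathcal M_i$ be the homogeneous bundle on $Z_i$ with fibre $M_i$. It is a subquotient of $T_{Z_i}$. The differentials of the inclusions induce maps $\mathcal M_i\to\mathcal M_j|_{Z_i}$. These maps are compatible with composition and equivariant for every lift.

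Regard $M_{i+2}$ as a $P_i$-module through a strong lift. By Step 2 it is killed by $\mathfrak u_i$, so it is semisimple. Consequently, for every $i$,

- $\mathcal M_{i+2}|_{Z_i}$ is completely reducible, and
- $\mathcal M_i\to\mathcal M_{i+2}|_{Z_i}$ has a left inverse.

The second statement, for $i+1$, shows that $\mathcal M_{i+1}\to\mathcal M_{i+2}|_{Z_{i+1}}$ has a left inverse. So $\mathcal M_{i+1}|_{Z_i}$ is a direct summand of $\mathcal M_{i+2}|_{Z_i}$. By the first statement and Lemma 4, $\mathcal M_{i+1}|_{Z_i}$ is completely reducible.

*Step 4: the Levi bundles.* Let $\mathfrak l'$ be a simple ideal of a Levi subalgebra of $\operatorname{Lie}P_{i+1}$. It acts nontrivially on $T_{i+1}$. Otherwise it would centralize both $\mathfrak u_{i+1}$ and the opposite nilradical, and would be an ideal of $\mathfrak g(Z_{i+1})$ inside $\operatorname{Lie}P_{i+1}$.

Choose a nonzero vector $w$ in a nontrivial irreducible $\mathfrak l'$-submodule of $T_{i+1}$. Let $N$ be the $P_\infty$-module generated by $w$. Since $N$ is cyclic, it has a maximal proper submodule $N'$. For $M=N/N'$, the image of $w$ in $M_{i+1}$ is nonzero, so $\mathfrak l'$ acts nontrivially on $M_{i+1}$.

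By Step 2, $P_{i+1}$ acts on $M_{i+1}$ through its Levi quotient. Hence $\mathfrak l'$ is a direct summand of the $P_{i+1}$-module $\operatorname{End}M_{i+1}$. By Step 3 and Lemma 4, the corresponding Levi bundle of $Z_{i+1}$ has completely reducible restriction to $Z_i$.

This holds for every $i$ and every $\mathfrak l'$. Proposition 5, applied to $Z_i\subset Z_{i+1}\subset Z_{i+2}$, finishes the proof. ∎

## 5. Proofs of Theorems A and C

**Proof of Theorem A.** Identify $\mathbf X$ with $\mathbf Y$ through $\varphi$. The two exhaustions can be interleaved to give a chain
$$X_n=Z_1\subset Z_2\subset Z_3\subset\cdots,$$
whose odd terms are cofinal among the $X_m$ and whose even terms are cofinal among the $Y_m$. The inclusions are closed embeddings, because their consecutive compositions are.

Both pairs are non-exceptional. Hence
$$\mathfrak g=\bigcup_{i\text{ odd}}\mathfrak g(Z_i),\qquad\mathfrak h=\bigcup_{i\text{ even}}\mathfrak g(Z_i),$$
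and the given inclusions $\iota_i:\mathfrak g(Z_i)\to\mathfrak g(Z_{i+2})$ are strong lifts.

By Theorem 6 there are strong lifts $\lambda_i$ of $Z_i\subset Z_{i+1}$. By Lemma 3(a),
$$\iota_i=\operatorname{Ad}(z_i)\,\lambda_{i+1}\lambda_i$$
for some $z_i\in G(Z_{i+2})$ fixing $Z_i$ pointwise. Define $a_i\in G(Z_{i+1})$ and $\theta_i:\mathfrak g(Z_i)\to\mathfrak g(Z_{i+1})$ by
$$a_1=1,\qquad a_{i+1}=z_i\,\lambda_{i+1}(a_i)^{-1},\qquad\theta_i=\operatorname{Ad}(a_i)\,\lambda_i .$$
Then $\theta_{i+1}\theta_i=\iota_i$. So the $\theta_i$ with $i$ odd define a homomorphism $\Theta:\mathfrak g\to\mathfrak h$, and those with $i$ even define its inverse.

By induction, every $a_i$ fixes $Z_1$ pointwise. For $x\in Z_1$, the field $\theta_i(\xi)$ therefore vanishes at $x$ exactly when $\xi$ does. This gives $\Theta(\mathfrak p_x)=\mathfrak q_{\varphi(x)}$. The last assertion of the theorem follows because $\mathfrak q_{\varphi(x)}$ is conjugate to $\mathfrak q$. ∎

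**Proof of Theorem C.** The density statement is Theorem A with $\mathbf Y=\mathbf X$.

Suppose $\mathfrak p=\mathfrak p(\zeta)$. We may assume $\zeta\in\mathfrak g_1$. For $n<m$, let $\mathfrak z\subset\mathfrak g_m$ consist of the fields vanishing on $X_n$. This is a $\mathfrak g_n$-module contained in $\mathfrak p_m$. On it, $\zeta$ has nonnegative eigenvalues and trace zero, so $\zeta$ acts trivially. Since $\zeta$ generates $\mathfrak g_n$ as an ideal, $[\mathfrak g_n,\mathfrak z]=0$.

By Lemma 3(a), the strong lift of $X_n\subset X_m$ is therefore unique. In the preceding proof we can take all $z_i=1$. Then $\theta_i=\lambda_i$ for all $i$, and $\Theta$ induces $\varphi$ on all of $\mathbf X$. ∎

## 6. Proof of Theorem B

Consider an exceptional factor $\mathfrak e$ of type (B) or (C). Let $V$ be its natural module, $F\subset V$ the stabilized isotropic subspace, and $\mathfrak u$ the nilradical. In both types,
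$$\mathfrak uV=F^\perp,\qquad\mathfrak u^2V=F,\qquad\mathfrak u^3V=0 .$$

**Lemma 7.** *Let $\mathfrak e\subset\mathfrak e'$ be both of type (B) or both of type (C). Suppose that $\mathfrak e$ has rank $k\ge3$ and that $\mathfrak u\subset\mathfrak u'$. Then $V'$ is an orthogonal sum $V\oplus V_0$, where $\mathfrak e$ acts trivially on $V_0$. Moreover, $F'=F\oplus F_0$ with $F_0\subset V_0$.*

*Proof.* Let $W\subset V'$ be a nontrivial irreducible $\mathfrak e$-submodule, with highest weight $(\lambda_1\ge\dots\ge\lambda_k\ge0)$. Put $d=\sum\lambda_i$ in type (B) and $d=\lambda_1$ in type (C). The standard grading element has eigenvalues $-d,-d+1,\dots,d$ on $W$. The space $\mathfrak u^jW$ is the sum of all but the lowest $j$ eigenspaces. Since $\mathfrak u^3V'=0$, we have $d\le1$.

In type (B), this forces $W\cong V$, because $k\geq 3$. The rank of the quadratic form on $\mathfrak uV'$ equals the number of copies of $V$ in $V'$. As $\mathfrak uV'\subset F'^\perp$, this number is one.

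In type (C), $\mathfrak u^2W$ is the irreducible $\mathfrak{sp}_{2k-2}$-module of highest weight $(\lambda_2,\dots,\lambda_k)$. As $\mathfrak u^2V'$ lies in the line $F'$, there is only one nontrivial constituent, and it is $V$.

In both cases $F=\mathfrak u^2V'\subset F'\subset(\mathfrak uV')^\perp=F\oplus V_0$. ∎

Let $(\mathfrak g,\mathfrak p)$ be a flag pair with $\mathfrak g$ simple and infinite-dimensional. We show that it is non-exceptional or isomorphic to $\mathsf B$ or $\mathsf C$. Since $\mathsf A$ and $\mathsf D$ are non-exceptional, Theorem B then follows from Theorem A.

By simplicity, we can pass to a subsequence in which each simple factor of $\mathfrak g_n$ generates an ideal of $\mathfrak g_{n+1}$ containing $\mathfrak g_n$. Replace each $\mathfrak g_{n+1}$ by its ideal generated by $\mathfrak g_n$. This is again an exhaustion of the flag pair. Now $\mathfrak g_n$ projects injectively into every simple factor of $\mathfrak g_m$ for $m>n$. In particular the dimensions of the simple factors tend to infinity, so type (G) eventually disappears.

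If infinitely many $\mathfrak g_n$ have no exceptional factor, the pair is non-exceptional. Otherwise, pass to a subsequence with exceptional factors $\mathfrak e_n\subset\mathfrak g_n$ of rank at least $3$, all of type (B) or all of type (C). By Lemma 7, each projection $\mathfrak e_n\to\mathfrak e_m$ is a standard inclusion, and so has Dynkin index $1$.

The Dynkin index of $\mathfrak e_{n-1}\to\mathfrak e_{n+1}$ is the sum, over the simple factors $\mathfrak f$ of $\mathfrak g_n$, of the products of the indices of $\mathfrak e_{n-1}\to\mathfrak f$ and $\mathfrak f\to\mathfrak e_{n+1}$. Every term is a positive integer. Hence $\mathfrak g_n=\mathfrak e_n$ for $n\ge2$, and Lemma 7 identifies the pair with $\mathsf B$ or $\mathsf C$. ∎

## 7. An explicit classification and a counterexample

### Diagonal ind-grassmannians

Let $\mathrm{Gr}(k,l)$ be the grassmannian of $k$-planes in a space $V$ of dimension $k+l$. An embedding $\mathrm{Gr}(k,l)\to\mathrm{Gr}(k',l')$ has *multiplicity $a$* if it has the form
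$$S\mapsto S^{\oplus a}\oplus C_0,\qquad V'\cong V^{\oplus a}\oplus C,\quad C_0\subset C .$$
Such an embedding exists exactly when $k'\ge ak$ and $l'\ge al$. It is unique up to $GL(V')$, and it is strong. Multiplicities multiply under composition.

Let $\mathbf X=\varinjlim\mathrm{Gr}(k_n,l_n)$, where $k_n,l_n\ge1$, $k_n+l_n\to\infty$, and the embeddings have multiplicities $a_n\geq 1$. Put $d_n=a_1\cdots a_{n-1}$ and
$$\Gamma=\bigcup_nd_n^{-1}\mathbb Z,\qquad K=\Gamma\cap\bigcup_n[0,k_n/d_n],\qquad L=\Gamma\cap\bigcup_n[0,l_n/d_n].$$
Each of $K$ and $L$ generates $\Gamma$.

**Corollary 8.** *The unordered pair $\{K,L\}$, up to a common positive rational factor, is a complete isomorphism invariant of these ind-varieties.*

*Proof.* Suppose $\mathbf X\cong\mathbf X'$. Theorem A identifies the two flag pairs. Interleave their exhaustions as $\mathfrak{sl}(W_1)\subset\mathfrak{sl}(W_2)\subset\cdots$, starting in rank greater than $10$. Let $S_i\subset W_i$ be the base points and $\mathfrak u_i$ the nilradicals. We have
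$$\mathfrak u_i\subset\mathfrak u_{i+2}\cap\mathfrak{sl}(W_{i+1})\subset\mathfrak u_{i+1},$$
because the middle term is an ideal of the stabilizer of $S_{i+1}$ consisting of nilpotent elements.

An inclusion of classical simple Lie algebras is *diagonal* if the natural module of the larger is a sum of natural, conatural and trivial modules of the smaller. By [BZ, Lemma 2.7], if a composition of two inclusions in rank greater than $10$ is diagonal, then both are diagonal. So $W_{i+1}$ is a sum of copies of $W_i$, $W_i^*$ and $\mathbb C$.

Since $W_i^*$ does not occur in $W_{i+2}$, either no step involves $W_i^*$ or no step involves $W_i$. In the second case we dualize the even terms, which exchanges $K'$ and $L'$. Thus we may assume $W_{i+1}=W_i^{\oplus b}\oplus C$ with $C$ trivial. Then
$$S_i^{\oplus b}=\mathfrak u_iW_{i+1}\subset S_{i+1}\subset W_{i+1}^{\mathfrak u_i}=S_i^{\oplus b}\oplus C .$$
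So each step is an embedding of some multiplicity $b$. Up to scaling, the invariants of both subsequences equal those of the whole chain.

Conversely, suppose the invariants agree. Rescale the $d'_m$, and dualize if necessary, so that $K=K'$ and $L=L'$. For each $n$ and all large $m$, there is an embedding $X_n\to X'_m$ of multiplicity $d'_m/d_n$. The same holds in the other direction. Choose such embeddings alternately. By uniqueness, each can be adjusted by an automorphism of its target so that its composition with the preceding one is the given inclusion. This yields $\mathbf X\cong\mathbf X'$. ∎

When all $a_n=1$, this recovers the countable list of type A in [PT]. For $\Gamma=\mathbb Z[1/2]$ and positive reals $s,t$, take $K=\Gamma\cap[0,s)$ and $L=\Gamma\cap[0,t)$. The resulting ind-grassmannians satisfy
$$\mathbf X(s,t)\cong\mathbf X(s',t')\iff\{s',t'\}=\{2^js,2^jt\}\text{ for some }j\in\mathbb Z .$$

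### Strongness cannot be dropped

It is shown in [FP1] that many ind-varieties of generalized flags are also homogeneous under groups such as $GL(2^\infty)$. The next example shows that, without strongness, rigidity fails even for limits of projective spaces under irreducible representations.

For $k\ge3$, put $V_0=\mathbb C^k$ and $V_{n+1}=S^2V_n$. Let $\mathfrak g^{(k)}=\varinjlim\mathfrak{sl}(V_n)$. The Veronese embeddings define a flag ind-variety $\mathbf X^{(k)}=\varinjlim\mathbb P(V_n)$ of $\mathfrak g^{(k)}$.

**Proposition 9.** *We have $\mathbf X^{(3)}\cong\mathbf X^{(4)}$, but $\mathfrak g^{(3)}\not\cong\mathfrak g^{(4)}$.*

*Proof.* Call an embedding of projective spaces *dyadic* if it pulls $\mathcal O(1)$ back to some $\mathcal O(2^b)$. Let $f:A\to\mathbb P(V_n)$ and $j:A\to B$ be dyadic. We claim that $f$ extends to a dyadic embedding $B\to\mathbb P(V_m)$ for large $m$.

Let $\mathcal L$ be the pull-back to $A$ of $\mathcal O_{\mathbb P(V_m)}(1)$. For large $m$ we have $\mathcal L=j^*\mathcal O_B(2^{m-c})$, with $c$ independent of $m$. By Serre vanishing, both
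$$V_m^*\to H^0(A,\mathcal L)\quad\text{and}\quad H^0(B,\mathcal O(2^{m-c}))\to H^0(A,\mathcal L)$$
are surjective for large $m$. The dimension of $V_m$ grows doubly exponentially in $m$, while that of $H^0(B,\mathcal O(2^{m-c}))$ grows exponentially. So for large $m$ the first map lifts to a surjection $V_m^*\to H^0(B,\mathcal O(2^{m-c}))$. This proves the claim.

Start with a linear embedding $\mathbb P^2\subset\mathbb P^3$ and apply the claim alternately to the two towers. This gives $\mathbf X^{(3)}\cong\mathbf X^{(4)}$.

The Dynkin index of $\mathfrak{sl}(V)\subset\mathfrak{sl}(S^2V)$ is $\dim V+2$. For $k=3$, every $\dim V_n$ is divisible by $3$, so all indices in the tower are prime to $3$. For $k=4$, every $\dim V_n$ is $1$ modulo $3$, so all indices are divisible by $3$. An isomorphism of the Lie algebras would factor an inclusion of the first tower through an inclusion of the second. This contradicts the multiplicativity of the index. ∎

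## References

[At] M. F. Atiyah, *On the Krull–Schmidt theorem with application to sheaves*, Bull. Soc. Math. France 84 (1956).

[BZ] A. A. Baranov, A. G. Zhilinskii, *Diagonal direct limits of simple Lie algebras*, Comm. Algebra 27 (1999).

[Br] P. Bressler, *The first Pontryagin class*, Compos. Math. 143 (2007).

[De] M. Demazure, *Automorphismes et déformations des variétés de Borel*, Invent. Math. 39 (1977).

[Di] C. Ding, *Splitting submanifolds in rational homogeneous spaces of Picard number one*, arXiv:2012.14741.

[DP] I. Dimitrov, I. Penkov, *Ind-varieties of generalized flags as homogeneous spaces for classical ind-groups*, arXiv:math/0403471.

[DPW] I. Dimitrov, I. Penkov, J. A. Wolf, *A Bott–Borel–Weil theory for direct limits of algebraic groups*, Amer. J. Math. 124 (2002).

[El] G. A. Elliott, *On the classification of inductive limits of sequences of semisimple finite-dimensional algebras*, J. Algebra 38 (1976).

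[FP1] L. Fresse, I. Penkov, *On homogeneous spaces for diagonal ind-groups*, arXiv:2303.18146.

[FP2] L. Fresse, I. Penkov, *On isomorphisms of ind-varieties of generalized flags*, arXiv:2404.03928.

[IP] M. Ignatev, I. Penkov, *Automorphism groups of ind-varieties of generalized flags*, arXiv:2106.00989.

[Ja] P. Jahnke, *Submanifolds with splitting tangent sequence*, arXiv:math/0304223.

[On] A. L. Onishchik, *Transitive compact transformation groups*, Mat. Sb. 60 (1963).

[PT] I. Penkov, A. S. Tikhomirov, *Linear ind-Grassmannians*, arXiv:1310.8054.
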